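\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst}{Question}

\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal error terms for representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1,\ldots,b_h$ be positive integers with greatest common divisor $1$, and let $r_A(n)$ count the solutions of $b_1k_1+\cdots+b_hk_h=n$ in a set $A\subseteq\N$. For $0<\kappa<h-1$, put
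\[ \theta=\max\Big\{\frac{\kappa}{2},\ \kappa-\frac{(h-1)(1+\kappa)^2}{h^2}\Big\}. \]
For every $C>0$ we construct a set with $r_A(n)=Cn^{\kappa}+O(n^{\theta+o(1)})$, and we show that an error $o(n^{\theta})$ is impossible when $b_1=\cdots=b_h=1$. For such sums, the square-root exponent is thus attainable for all $\kappa$ if and only if $h\leq 6$. Wherever it is not attainable, the optimal error has exact order $n^{\theta}$.

We also give a necessary and sufficient condition for prescribing the order of growth of $r_A$ above $\log n$, under a weak regularity hypothesis. This settles a problem of T\'afula.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Throughout, $h\geq 2$ and $b_1,\ldots,b_h\geq 1$ are fixed integers with $\gcd(b_1,\ldots,b_h)=1$, and $\N=\Z_{\geq0}$. The representation function of $A\subseteq\N$ is
\[ r_A(n):=\#\{(k_1,\ldots,k_h)\in A^h ~|~ b_1k_1+\cdots+b_hk_h=n\}. \]

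For the form $k_1+k_2$, Erd\H{o}s--S\'ark\"ozy found, up to a logarithmic factor, how closely $r_A$ can follow a regular function $F$: an error $o(\sqrt{F(n)})$ is impossible \cite{es1}, while $O(\sqrt{F(n)\log n})$ can be achieved \cite{es2}. Square-root bounds for more summands, in restricted ranges of $F$, were given by Horv\'ath \cite{hor} and Kiss \cite{kiss}. Building on Erd\H{o}s--Tetali \cite{et} and Vu \cite{vu}, T\'afula \cite{taf} showed that $r_A(n)\sim F(n)$ can be arranged for every form and every regularly varying $F\leq r_{\N}$ with $F(n)/\log n\to\infty$. For $F(n)=Cn^{\kappa}$ he obtained a power saving, which in general falls well short of square-root size. This leaves the following question.

\begin{qst}
How small can $r_A(n)-Cn^{\kappa}$ be made? Is the exponent $\kappa/2$ always attainable?
\end{qst}

\subsection{Error terms}
For $0<\kappa<h-1$, define
\[ \omega:=\frac{1+\kappa}{h},\qquad \eta:=(1-\omega)(\kappa-\omega)=\kappa-(h-1)\omega^2,\qquad \theta:=\max\Big\{\frac{\kappa}{2},\,\eta\Big\}. \]
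A set with $r_A(n)\asymp n^{\kappa}$ has $\asymp x^{\omega}$ elements up to $x$.

\begin{thm}\label{MT1}
Let $0<\kappa<h-1$ and $C>0$. There exists $A\subseteq\N$ such that
\[ r_A(n)=Cn^{\kappa}+\begin{cases} O(n^{\eta}) &\text{if }\eta>\kappa/2,\\ O\big(n^{\kappa/2}(\log n)^{c}\big)&\text{if }\eta\leq\kappa/2,\end{cases} \]
where $c$ depends only on $h$.
\end{thm}

For the classical $h$-fold sum, neither exponent can be lowered, even on average.

\begin{thm}\label{MT2}
Let $b_1=\cdots=b_h=1$, $0<\kappa<h-1$ and $C>0$. Every $A\subseteq\N$ satisfies
\[ \limsup_{N\to\infty}\frac{1}{N^{1+2\theta}}\sum_{n\leq N}\big(r_A(n)-Cn^{\kappa}\big)^2>0. \]
In particular, $r_A(n)=Cn^{\kappa}+o(n^{\theta})$ cannot hold.
\end{thm}

The inequality $\eta>\kappa/2$ is equivalent to $2(h-1)\omega^2-h\omega+1<0$, which has solutions exactly when $h\geq7$. So the Erd\H{o}s--S\'ark\"ozy exponent is correct for all $\kappa$ with up to six summands. With seven summands it fails precisely for $\frac34<\kappa<\frac43$. For example, if $h\geq 7$, the best possible approximation to a linear function is
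\[ r_A(n)=Cn+O\big(n^{(1-2/h)^2}\big), \]
whereas \cite[Corollary 1.2]{taf} gives $O(n^{1-2/h})$.

\begin{xrem}
Some restriction on the coefficients is needed in Theorem \ref{MT2}. If $A$ consists of the sums of distinct powers of $4$, then $r_A(n)=n+1$ for the coefficients $(1,1,2,2)$.
\end{xrem}

The closest earlier result concerns a summatory function. Yan \cite{yan} recently showed that $(1-1/h)^2$ is the optimal exponent in the Erd\H{o}s--Fuchs problem for $h$ summands, where one approximates $\sum_{n\leq x}r_A(n)$ by a multiple of $x$. This exponent is the value of $\eta+1-\omega$ at $\kappa=0$, and the bound involving $\eta$ in Theorem \ref{MT2} is its counterpart for individual values of $r_A$.

Here is the idea behind Theorem \ref{MT1}. Adding one small element to $A$ changes $r_A(n)$ by about $n^{\kappa-\omega}$, which limits what independent sampling can do. We therefore round a smooth weight one short block at a time, and cancel the first $h$ moments of each rounding error by adjusting the probabilities in the next block. The resulting set is very regular at distances beyond its mean gap $n^{1-\omega}$, and this replaces $n^{\kappa-\omega}$ by $(n^{1-\omega})^{\kappa-\omega}$. It remains random enough for a martingale argument to give square-root cancellation in the other terms. Sampling in short blocks goes back to Ruzsa \cite{ruz}, and feeding rounding errors forward is the principle of sigma-delta quantization \cite{dd}.

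When $\theta<\kappa-1$, Theorem \ref{MT1} gives $r_A(n+1)-r_A(n)\sim C\kappa n^{\kappa-1}$. In terms of $\omega$, this yields:

\begin{cor}
If $\max\{3/h,\,1/\sqrt{h-1}\}<\omega<1$, then there is $A\subseteq\N$ with $|A\cap[1,x]|\asymp x^{\omega}$ such that $r_A$ is eventually strictly increasing.
\end{cor}

This provides polynomially sparse examples for every $h\geq4$. Dombi \cite{dom} gave examples of density $\frac12$ for $h$-fold sums with $h\geq5$; see \cite{bs,sy} for later work on monotonicity.

\subsection{Order of magnitude}
Let $f$ be a positive, locally integrable function such that, for large $x$,
\begin{equation}\label{reg}
\int_1^x\frac{f(t)}{t}\,\mathrm{d}t\asymp f(x)\qquad\text{and}\qquad (x\log x)^{1/h}\ll f(x)\ll x.
\end{equation}
T\'afula \cite[Problem in \S1.2]{taf} asked whether there is always a set $A$ with
\begin{equation}\label{goal}
|A\cap[1,x]|\asymp f(x)\qquad\text{and}\qquad r_A(n)\asymp f(n)^h/n.
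\end{equation}
We determine exactly when this happens, for every form.

\begin{thm}\label{MT3}
Let $f$ satisfy \eqref{reg}. A set $A\subseteq\N$ satisfying \eqref{goal} exists if and only if
\begin{equation}\label{crit}
\frac{f(m)^{h-1}}{m}\ll\frac{f(n)^h}{n}\qquad\text{uniformly for integers }1\leq m\leq n.
\end{equation}
\end{thm}

The hypotheses of Theorems 1.3 and 1.4 of \cite{taf} each imply \eqref{crit}, so both results are special cases. For $h\geq3$, the answer to T\'afula's problem is negative. To see this, let $\log f$ be a continuous, piecewise linear function of $\log x$, with slope $2$ until $f(x)=x$, then slope $\frac1{2h}$ until $f(x)=(x\log x)^{1/h}$, and so on alternately. Then \eqref{reg} holds. But at the endpoints $m<n$ of a piece of slope $\frac1{2h}$ we have $n\leq m^{2h}$, and \eqref{crit} would give $m^{h-2}\ll\log m$.

\subsection{What remains open?}
When $\eta\leq\kappa/2$, Theorems \ref{MT1} and \ref{MT2} differ by a power of $\log n$, and we do not close this gap. We also prove nothing about growth below $\log n$, which is the range of the Erd\H{o}s--Tur\'an conjecture.

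\begin{ntt}
Implied constants may depend on $h$, $b_1,\ldots,b_h$, $\kappa$, $C$ and $f$. We write $[h]:=\{1,\ldots,h\}$ and $B:=\operatorname{lcm}(b_1,\ldots,b_h)$. A sequence $u:\N\to\R$ is extended by zero to negative integers and identified with the series $u[z]:=\sum_n u(n)z^n$, so products of sequences are convolutions. Its restriction to $I$, extended by zero, is $u|_I$. For $S\subseteq[h]$ we put
\[ u_S:=\prod_{i\in S}u[z^{b_i}],\qquad\text{so that}\quad r_A=(\one_A)_{[h]}. \]
\end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probabilistic setup}

\subsection{Pivotal sampling}
Inside each block we use the sampling method of Deville--Till\'e \cite{dt}; see also Srinivasan \cite{sri}.

\begin{lem}\label{pivot}
Given $p_1,\ldots,p_m\in[0,1]$, there are $\{0,1\}$-valued random variables $X_1,\ldots,X_m$ such that, for all $k\leq m$ and $U\subseteq\{1,\ldots,m\}$,
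\[ \E(X_k)=p_k,\qquad \Big|\sum_{i\leq k}(X_i-p_i)\Big|\leq1,\qquad \E\Big(\prod_{i\in U}X_i\Big)\leq\prod_{i\in U}p_i. \]
\end{lem}
\begin{proof}
Append a coordinate in $[0,1)$ that makes the total an integer. While non-integer coordinates remain, take the first two of them. Add $\xi$ to one and subtract it from the other, where $\xi$ has mean zero and takes the two extreme values that keep both in $[0,1]$. Each step makes a new coordinate an integer, so the process ends at a $\{0,1\}$-vector.

Each coordinate is a martingale. Each product of distinct coordinates is a concave function of $\xi$, hence a supermartingale. Finally, the sum of the first $k$ coordinates is unchanged as long as two of them are non-integers, and afterwards at most one of them can move.
\end{proof}

\subsection{Upper tails}
Let $\A\subseteq\N$ be a random set, and let $q:\N\to\R_{\geq0}$ satisfy $\Pr(U\subseteq\A)\leq q(U):=\prod_{x\in U}q(x)$ for all finite $U$. For a finite sum
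\[ Y=\sum_{|U|\leq d}c_U\one_{U\subseteq\A}\quad(c_U\geq0),\qquad\text{put}\quad \partial_V:=\sum_{U\supseteq V}c_U\,q(U\setminus V). \]
The first bound is the moment argument of Janson--Oleszkiewicz--Ruci\'nski \cite{jor}, and needs no independence.

\begin{lem}\label{moment}
For every integer $k\geq1$, with probability at least $1-e^{-k}$ we have
\[ Y\leq e\Big(\partial_{\varnothing}+(dk+1)^d\max_{V\neq\varnothing}\partial_V\Big). \]
\end{lem}
\begin{proof}
Let $M$ be the quantity in parentheses. We have
\[ \E(Y^k)\leq\sum_{U_1,\ldots,U_k}c_{U_1}\cdots c_{U_k}\,q(U_1\cup\cdots\cup U_k). \]
Fix $U_1,\ldots,U_{k-1}$, with union $Z$. There are at most $(dk+1)^d$ possibilities for $V=U_k\cap Z$, so $\sum_{U_k}c_{U_k}q(Z\cup U_k)\leq Mq(Z)$. Iterating gives $\E(Y^k)\leq M^k$, and Markov's inequality finishes the proof.
\end{proof}

The second bound is a weighted form of arguments of Erd\H{o}s--Tetali \cite{et} and Vu \cite{vu}. It is used only in Section \ref{secorder}.

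\begin{lem}\label{sparse}
Fix $\alpha,\beta>0$ and $d\geq1$. Suppose that the events $x\in\A$ are independent, with probabilities $q(x)$. Suppose also that $Y$ involves only $d$-element sets $U\subseteq[1,n]$, that $c_U\leq1$, and that $\partial_V\leq n^{-\alpha}$ for $1\leq|V|<d$. Then, with probability $1-O(n^{-\beta})$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Y\ll\log n+\E(Y)$;
\item $Y\ll1$, provided that $\E(Y)\leq n^{-\alpha}$.
\end{enumerate}
The implied constants depend only on $\alpha,\beta,d$.
\end{lem}
\begin{proof}
We use induction on $d$. For some constant $K\geq1$, with probability $1-O(n^{-\beta})$ we have $\sum_{U\ni x}c_U\one_{U\setminus\{x\}\subseteq\A}\leq K$ for all $x\leq n$. This is trivial if $d=1$, and otherwise follows from (ii) for $d-1$ and $\beta+1$.

Let $Z_k$ be the sum of $c_{U_1}\cdots c_{U_k}$ over ordered $k$-tuples of pairwise disjoint subsets of $\A$. By independence, $\E(Z_k)\leq\E(Y)^k$. If the above event holds and $Y\geq\lambda\geq2dkK$, then choosing the $U_i$ in turn gives $Z_k\geq(\lambda/2)^k$. Therefore
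\[ \Pr(Y\geq\lambda)\leq(2\E(Y)/\lambda)^k+O(n^{-\beta}). \]
For (i), take $k=\lceil\beta\log n\rceil$ and $\lambda=2dkK+2e\E(Y)$. For (ii), take $k=\lceil\beta/\alpha\rceil$ and $\lambda=2dkK$.
\end{proof}

\subsection{Two standard inequalities}

\begin{thm}[Freedman \cite{fre}]\label{freedman}
Let $(\xi_s)$ be martingale differences with $|\xi_s|\leq M$, whose conditional variances have sum at most $\sigma^2$. Then, for $\lambda>0$,
\[ \Pr\Big(\max_t\Big|\sum_{s\leq t}\xi_s\Big|\geq\lambda\Big)\leq2\exp\Big(-\frac{\lambda^2}{2(\sigma^2+M\lambda)}\Big). \]
\end{thm}

\begin{thm}[Janson \cite{jan}]\label{janson}
Suppose the events $x\in\A$ are independent, and let $X$ count the members of a finite family $\mathcal{U}$ of non-empty finite sets that lie in $\A$. Put $\mu:=\E(X)$, and let $\Delta$ be the sum of $\Pr(U\cup U'\subseteq\A)$ over all $(U,U')\in\mathcal{U}^2$ with $U\cap U'\neq\varnothing$. Then $\Pr(X\leq\mu/2)\leq\exp(-\mu^2/(8\Delta))$.
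\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound: Theorem \ref{MT1}}
All implied constants in this section are deterministic. Recall that $1/h<\omega<1$.

\subsection{A smooth model}
We first solve the problem with a real sequence in place of $\one_A$.

\begin{lem}\label{model}
There is a real sequence $g$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $g(n)\sim\gamma n^{\omega-1}$ for some $\gamma>0$;
\item $g_{[h]}(n)=Cn^{\kappa}+O(1)$;
\item for $S\subseteq[h]$ and $j\in\{0,h\}$, the $n$-th coefficient of $(1-z^B)^jg_S$ is $O((n+1)^{|S|\omega-1-j})$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the transfer theorem \cite[Theorems VI.3 and VI.5]{fs} in the following form. Let $\alpha\in\R$. If a function is analytic off the rays $\{t\zeta ~|~ t\geq1\}$, where $\zeta^B=1$, and is $O(|z-\zeta|^{-\alpha})$ near each such $\zeta$, then its $n$-th Taylor coefficient is $O((n+1)^{\alpha-1})$.

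By the asymptotic expansion of binomial coefficients, there is a real polynomial $R$ with $R(1)>0$ such that $(1-z)^{-1-\kappa}R(z)$ has coefficients $Cn^{\kappa}+O(1)$. Near $z=1$, put $Q(z):=R(z)\prod_{i}(1+z+\cdots+z^{b_i-1})^{\omega}$. We claim that there is a real polynomial $P$, with $P(1)>0$, which is divisible by $(1+z+\cdots+z^{B-1})^h$ and satisfies
\begin{equation}\label{jet}
P(z^{b_1})\cdots P(z^{b_h})=Q(z)+O(|z-1|^h)\qquad(z\to1).
\end{equation}
Indeed, if $\log Q(e^{w})=\sum_kq_kw^k$, then \eqref{jet} holds once
\[ \log P(e^w)=\sum_{k<h}\frac{q_kw^k}{b_1^k+\cdots+b_h^k}+O(|w|^h). \]
This prescribes $P$ only modulo $(z-1)^h$, so the claim follows from the Chinese remainder theorem.

Take $g:=(1-z)^{-\omega}P(z)$. Then (i) holds with $\gamma=P(1)/\Gamma(\omega)$, and the transfer theorem gives (iii). For (ii), it suffices to check that $g_{[h]}-(1-z)^{-1-\kappa}R(z)$ is bounded near each $\zeta$. At $\zeta=1$ this follows from \eqref{jet}, since $h\omega=1+\kappa<h$. If $\zeta\neq1$, then $\zeta^{b_i}\neq1$ for some $i$, by the gcd condition. The factor $g[z^{b_i}]$ then vanishes to order at least $h$ at $\zeta$, which outweighs the singularities of the other factors.
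\end{proof}

\subsection{The random set}
Let $K$ be a large constant, and define blocks of integers by
\[ y_t:=\lceil(Kt)^{1/\omega}\rceil,\qquad I_t:=[y_{t-1},y_t)\cap\Z,\qquad J_t:=I_t\cup I_{t+1}\qquad(t\geq1), \]
with $y_0=0$. Uniformly in $t\geq1$ and in large $K$, we have
\begin{equation}\label{blocks}
L_t:=|I_t|\asymp K(Kt)^{1/\omega-1},\qquad g(x)\asymp K/L_{t+1}\quad(x\in I_{t+1}).
\end{equation}
Fix $x_0$ such that $0<g(x)\leq\frac12$ for $x\geq x_0$, and assume $y_1>x_0$. Call a sequence \emph{balanced} if its partial sums along each residue class modulo $B$ are at most $1+\sum_{x<x_0}|g(x)|$ in absolute value.

\begin{lem}[Compensation]\label{comp}
If $K$ is large enough, then for each $t\geq1$ there is a linear map $u\mapsto v$, from sequences supported on $I_t$ to sequences supported on $I_{t+1}$, such that $(1-z^B)^h$ divides $u-v$, and $|v|\leq g/2$ on $I_{t+1}$ whenever $u$ is balanced.
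\end{lem}
\begin{proof}
The divisibility means that, in each residue class modulo $B$, we have $\sum_xu(x)P(x)=\sum_xv(x)P(x)$ for all $P$ in the space $\mathcal P$ of real polynomials of degree less than $h$. Fix a class, and let $I$ and $I'$ be its intersections with $I_t$ and $I_{t+1}$. Give $\mathcal{P}$ the inner product $\langle P,Q\rangle:=|I'|^{-1}\sum_{x\in I'}P(x)Q(x)$.

Since $L_t\asymp L_{t+1}$ and $|I'|$ is large, rescaling and equivalence of norms on $\mathcal P$ show that the supremum and the total variation of $P$ on $[y_{t-1},y_{t+1}]$ are $O(\|P\|)$, uniformly in $t$ and $K$. Define $Q\in\mathcal P$ by
\[ \langle P,Q\rangle=\sum_{x\in I}u(x)P(x)\qquad(P\in\mathcal P), \]
and put $v:=Q/|I'|$ on $I'$. This is linear in $u$ and has the required moments. If $u$ is balanced, partial summation bounds the right-hand side by $O(\|P\|)$. Hence $\|Q\|\ll1$, and $|v|\ll1/L_{t+1}$ uniformly in $K$. By \eqref{blocks}, this gives $|v|\leq g/2$ for large $K$.
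\end{proof}

Fix such a $K$; from now on constants may depend on it. We build $\A$ one block at a time. On $I_1$, put $p(x):=0$ for $x<x_0$ and $p(x):=g(x)$ otherwise. At step $t\geq1$ the function $p$ is known on $I_t$, and we proceed as follows.
\begin{enumerate}
\item Choose $\A\cap I_t$ by applying Lemma \ref{pivot} to the numbers $p(x)$, in increasing order of $x$, independently in each residue class modulo $B$.
\item Put $u_t:=(\one_{\A}-p)|_{I_t}$ if $t\geq2$, and $u_1:=(\one_{\A}-g)|_{I_1}$. This sequence is balanced. Let $v_t$ be its image under Lemma \ref{comp}.
\item Put $p:=g-v_t$ on $I_{t+1}$. Then $0\leq p\leq\frac32g\leq1$ there.
\end{enumerate}
Let $\mathcal F_t$ be the $\sigma$-algebra generated by the first $t$ steps, and set
\[ D_t:=u_t-v_t,\qquad a_t:=g+D_1+\cdots+D_t,\qquad a_0:=g. \]
Thus $a_t$ equals $\one_{\A}$ on $[0,y_t)$, equals $p$ on $I_{t+1}$ if $t\geq1$, and equals $g$ beyond. The sequence $D_t$ is supported on $J_t$ and divisible by $(1-z^B)^h$. Since $v_t$ is linear in $u_t$,
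\begin{equation}\label{mart}
\E(D_t(x)\mid\mathcal F_{t-1})=0\qquad(t\geq2).
\end{equation}

Write $\nu(x):=(x+1)^{\omega-1}$ and $W:=\one_{\A}+\nu$. By \eqref{blocks} and Lemma \ref{pivot}, we always have
\begin{equation}\label{dom}
\sum_{x\in J_t}W(x)\ll1,\qquad |D_t|\ll W|_{J_t},\qquad|a_t|\ll W.
\end{equation}
In particular, $\|D_t\|_1\ll1$. Also $p\leq C_1\nu$ for a constant $C_1$. Conditioning on one block after another therefore gives
\begin{equation}\label{prodbd}
\Pr(U\subseteq\A)\leq\prod_{x\in U}C_1\nu(x)\qquad\text{for all finite }U.
\end{equation}

\subsection{Two estimates}
The first estimate is deterministic, and is the source of the exponent $\eta$.

\begin{lem}\label{smooth}
Let $\varnothing\neq T\subseteq S\subseteq[h]$ and $m:=|S\setminus T|$. Then
\[ \sum_{t\geq1}\big|\big((D_t)_T\,g_{S\setminus T}\big)(n)\big|\ll1+(n+1)^{(1-\omega)(m\omega-1)}. \]
\end{lem}
\begin{proof}
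We may assume $n$ is large. Put $b:=\sum_{i\in T}b_i$. The sequence $(D_t)_T$ has bounded $\ell^1$-norm, and is supported on $[by_{t-1},by_{t+1})$, an interval of length $\lambda_t\asymp L_t$. It is divisible by $(1-z^B)^h$. The quotient is supported on the same interval and has coefficients $O(L_t^{h-1})$, so its $\ell^1$-norm is $O(L_t^h)$.

Let $d_t:=n-by_{t-1}$. The $t$-th term vanishes if $d_t<0$. By Lemma \ref{model} (iii), with $j=0$ and $j=h$ respectively, it is
\[ \ll1+L_t^{m\omega-1}\quad\text{if }0\leq d_t\leq2\lambda_t,\qquad\ll L_t^h\,d_t^{m\omega-1-h}\quad\text{if }d_t>2\lambda_t. \]
There are $O(n^{\omega})$ indices with $d_t\geq n/2$, and they have $L_t\ll L:=n^{1-\omega}$. Since $m\leq h-1$, they contribute $\ll n^{(m+1-h)\omega-1}\ll1$. For the indices with $0\leq d_t<n/2$ we have $L_t\asymp L$, and consecutive values of $d_t$ differ by $\asymp L$. These contribute
\[ \ll1+L^{m\omega-1}\sum_{j\geq1}j^{m\omega-1-h}\ll1+L^{m\omega-1}.\qedhere \]
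\end{proof}

The second estimate counts solutions in which some of the variables lie close together. We say that an event is \emph{likely} if it has probability $1-O(N^{-2})$.

\begin{lem}\label{cluster}
Let $\varnothing\neq T\subseteq S\subseteq[h]$ and $m:=|S\setminus T|$. It is likely that, for all $n\leq N$,
\[ \sum_{t\geq1}\big((W|_{J_t})_T\,W_{S\setminus T}\big)(n)\ll\big(1+N^{(m+1)\omega-1}\big)(\log N)^h. \]
In particular, it is likely that $W_S(n)\ll(1+N^{|S|\omega-1})(\log N)^h$ for all $n\leq N$.
\end{lem}
\begin{proof}
Consider first an equation $\sum_jc_jx_j=n'$ in at most $h$ variables, with bounded positive integer coefficients. Suppose the variables are divided into $u\geq1$ groups, and that the members of each group must lie in a common $J_t$. Summing over such solutions, we claim that
\begin{equation}\label{groups}
\sum\prod_j\nu(x_j)\ll(n'+1)^{u\omega-1}.
\end{equation}
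Fix which variable is the largest; its weight is $\ll(n'+1)^{\omega-1}$. Each group not containing it has total weight $\ll(n'+1)^{\omega}$, since only that many $J_t$ meet $[0,n']$, and each has bounded weight. Once those groups are chosen, the equation determines a weighted mean of the remaining group. This leaves at most two choices for its $J_t$. The other members of that group then have total weight $O(1)$, and the largest variable is determined. This proves \eqref{groups}.

Now expand $W=\one_{\A}+\nu$. The sum in the lemma becomes a polynomial $Y$ as in Lemma \ref{moment}, with $d=h$, and by \eqref{prodbd} we may take $q=C_1\nu$. Each solution $(x_i)_{i\in S}$ occurs for at most two values of $t$.

To bound $\partial_V$, where $|V|\leq h$, specify which variables carry the factor $\one_{\A}$, which of those take each value in $V$, and which of the others carrying $\one_{\A}$ coincide. There are $O(1)$ possibilities. Remove the variables so fixed, and merge the coincident ones. If no variable remains, the contribution is $O(1)$. Otherwise, put the variables coming from $T$ in one group and each other variable in a group of its own. Then \eqref{groups} applies with $u\leq m+1$ and $n'\leq N$.

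Hence $\partial_V\ll1+N^{(m+1)\omega-1}$ for all $V$. Apply Lemma \ref{moment} with $k=\lceil3\log N\rceil$, and take a union bound over $n$. The last assertion is the case $|T|=1$.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}
For $1\leq\ell\leq h$, put
\[ \alpha_\ell:=\frac{\ell\omega-1}{2},\qquad\eta_\ell:=(1-\omega)((\ell-1)\omega-1),\qquad\theta_\ell:=\max\{0,\alpha_\ell,\eta_\ell\}. \]
Then $\alpha_h=\kappa/2$, $\eta_h=\eta$ and $\theta_h=\theta$. The numbers $\theta_\ell$ are non-decreasing, and vanish when $\ell\omega<1$. Moreover,
\begin{equation}\label{step}
\theta_\ell+\omega/2\leq\theta_{\ell+1}\qquad\text{if }\ell\omega\geq1\text{ and }\ell<h.
\end{equation}
Indeed, $\alpha_\ell\geq0$ and $\alpha_{\ell+1}=\alpha_\ell+\omega/2$. If $\omega\geq\frac12$ then $\eta_\ell\leq\alpha_\ell$, and if $\omega<\frac12$ then $\eta_{\ell+1}-\eta_\ell=\omega(1-\omega)>\omega/2$.

For $2\leq\ell\leq h$, define
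\[ \beta_\ell:=\begin{cases}\theta_{\ell-1}+\omega/2&\text{if }(\ell-1)\omega\geq1,\\ \max\{0,\alpha_\ell\}&\text{otherwise.}\end{cases} \]
Thus $\max\{\alpha_\ell,\theta_{\ell-1}\}\leq\beta_\ell\leq\theta_\ell$. Since $\eta>\kappa/2$ forces $\omega<\frac12$, the same computation shows that
\begin{equation}\label{strict}
\beta_h<\eta\qquad\text{if }\eta>\kappa/2.
\end{equation}

Write $E_{t,S}:=(a_t)_S-g_S$. We prove the following by induction on $\ell=|S|$: it is likely that
\begin{equation}\label{ind}
E_{t,S}(n)\ll N^{\theta_\ell}(\log N)^{O(1)}\qquad(t\geq0,\ n\leq N).
\end{equation}
Here and below, the exponents of $\log N$ depend only on $h$. For $\ell=1$ this follows from \eqref{dom}, so let $\ell\geq2$. Expanding $(a_{s-1}+D_s)_S-(a_{s-1})_S$ and summing over $s\leq t$, we get
\begin{equation}\label{expand}
E_{t,S}=\sum_{\varnothing\neq T\subseteq S}\,\sum_{s\leq t}(D_s)_T\,g_{S\setminus T}+\sum_{\varnothing\neq T\subsetneq S}\,\sum_{s\leq t}(D_s)_T\,E_{s-1,S\setminus T}.
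\end{equation}
By Lemma \ref{smooth}, the first double sum is $O(1+N^{\eta_\ell})$ at every $n\leq N$. We show that the second is likely to be $\ll N^{\beta_\ell}(\log N)^{O(1)}$. Only $O(N^\omega)$ values of $s$ contribute. Let $\mathcal G$ be the likely event that \eqref{ind} holds for all smaller sets and that all the conclusions of Lemma \ref{cluster} hold. Fix $T$, and put $m:=|S\setminus T|\geq1$.\medskip

\noindent$\bullet$ \underline{Case $|T|\geq2$}: Here $m\leq\ell-2$, and we work on $\mathcal G$. If $m\omega\geq1$, then \eqref{ind} and $\|D_s\|_1\ll1$ bound the inner sum by $N^{\omega+\theta_m}(\log N)^{O(1)}$. By \eqref{step},
\[ \omega+\theta_m\leq\omega/2+\theta_{m+1}\leq\beta_\ell. \]
If $m\omega<1$, we use $|E_{s-1,S\setminus T}|\ll W_{S\setminus T}$, which follows from \eqref{dom}, and apply Lemma \ref{cluster}. This suffices because
\[ (m+1)\omega-1\leq\frac{(m+2)\omega-1}{2}\leq\alpha_\ell\leq\beta_\ell. \]

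\noindent$\bullet$ \underline{Case $T=\{i\}$}: Put $S':=S\setminus\{i\}$ and fix $n\leq N$. The terms of the inner sum are
\[ \xi_s:=\sum_{x\in J_s}D_s(x)E_{s-1,S'}(n-b_ix). \]
By \eqref{mart}, these are martingale differences for $s\geq2$. Define the $\mathcal F_{s-1}$-measurable quantities
\[ H_s:=\max_{n'\leq N}|E_{s-1,S'}(n')|,\qquad V_s:=\sum_{x\in J_s}\nu(x)E_{s-1,S'}(n-b_ix)^2. \]
We have $|\xi_s|\ll H_s$. Since $\|D_s\|_1\ll1$ and $\E(|D_s(x)|\mid\mathcal F_{s-1})\ll\nu(x)$, the Cauchy--Schwarz inequality gives $\E(\xi_s^2\mid\mathcal F_{s-1})\ll V_s$.

On $\mathcal G$, we have $H_s\leq H$ for all $s$, with a deterministic $H=N^{\theta_{\ell-1}}(\log N)^{O(1)}$. If $(\ell-1)\omega\geq1$, we deduce that $\sum_sV_s\ll N^\omega H^2$. Otherwise $\theta_{\ell-1}=0$, and
\[ \sum_sV_s\ll H\sum_x\nu(x)W_{S'}(n-b_ix)\leq HW_S(n)\ll(1+N^{\ell\omega-1})(\log N)^{O(1)}. \]
In both cases $\sum_sV_s\leq V$ on $\mathcal G$, with a deterministic $V=N^{2\beta_\ell}(\log N)^{O(1)}$.

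Stop the martingale just before the first $s\geq2$ at which $H_s>H$ or $V_2+\cdots+V_s>V$. This condition is decided by $\mathcal F_{s-1}$, and it never occurs on $\mathcal G$. By Theorem \ref{freedman}, with probability $1-O(N^{-3})$ all partial sums of the stopped martingale are
\[ \ll(\sqrt V+H)\log N\ll N^{\beta_\ell}(\log N)^{O(1)}. \]
Also $\xi_1=0$, because $E_{0,S'}=0$. A union bound over $n\leq N$ completes this case.\medskip

We have shown that it is likely that
\begin{equation}\label{final}
E_{t,S}(n)\ll N^{\eta_\ell}+N^{\beta_\ell}(\log N)^{O(1)}\qquad(t\geq0,\ n\leq N),
\end{equation}
which closes the induction. By the Borel--Cantelli lemma, almost surely \eqref{final} holds with $S=[h]$ for all large $N$. Take $n=N$, and $t$ with $y_t>N$. Lemma \ref{model} (ii) then gives
\[ r_{\A}(N)=CN^\kappa+O\big(N^\eta+N^{\beta_h}(\log N)^{O(1)}\big). \]
The theorem follows from $\beta_h\leq\theta$ and \eqref{strict}.\hfill$\square$

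%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound: Theorem \ref{MT2}}
We use generating functions on a short arc, as Erd\H{o}s--Fuchs \cite{ef} did, and pass to derivatives, as in Montgomery--Vaughan \cite{mv}. Let $b_1=\cdots=b_h=1$ and $e_n:=r_A(n)-Cn^\kappa$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
\sum_{n\leq x}e_n^2=o(x^{1+2\theta}).
\end{equation}
Since $\theta<\kappa$, the Cauchy--Schwarz inequality gives $\sum_{n\leq x}r_A(n)\asymp x^{1+\kappa}$. This sum lies between $|A\cap[0,x/h]|^h$ and $|A\cap[0,x]|^h$, so $|A\cap[0,x]|\asymp x^\omega$. Hence, for some $\delta>0$ and all large $N$,
\begin{equation}\label{many}
|A\cap[\delta N,N]|\gg N^\omega.
\end{equation}

For $\operatorname{Re}w>0$, put
\[ \Psi(w):=\sum_{a\in A}e^{-aw},\qquad\Phi(w):=C\sum_{n\geq1}n^\kappa e^{-nw},\qquad\mathcal E(w):=\sum_{n\geq0}e_ne^{-nw}, \]
so that $\Psi^h=\Phi+\mathcal E$. Lipschitz's summation formula states that
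\[ \Phi(w)=C\,\Gamma(1+\kappa)\sum_{k\in\Z}(w+2\pi ik)^{-1-\kappa}. \]
Thus, for $0<\operatorname{Re}w\leq1$ and $|\operatorname{Im}w|\leq\pi$,
\begin{equation}\label{phi}
\Phi(w)=C\,\Gamma(1+\kappa)w^{-h\omega}+O(1),\qquad\Phi'(w)\ll|w|^{-h\omega-1}.
\end{equation}
By \eqref{contra}, partial summation and Parseval's identity,
\begin{equation}\label{pars}
\sup_{\sigma\geq1/(2N)}\int_{-\pi}^{\pi}|\mathcal E(\sigma+it)|^2\,\mathrm{d}t=o(N^{1+2\theta}).
\end{equation}
From now on, $w:=1/N+it$.\medskip

\noindent$\bullet$ \underline{Case $\theta=\kappa/2$}: Here $1+2\theta=h\omega$. We have $|\Psi|^2\leq|\Phi|^{2/h}+|\mathcal E|^{2/h}$. Parseval's identity, \eqref{many}--\eqref{pars} and H\"older's inequality give
\[ N^\omega\ll\int_{-\pi}^{\pi}|\Psi(w)|^2\,\mathrm{d}t\ll\log N+N^{2\omega-1}+o(N^\omega). \]
This is impossible, as $\omega<1$.\medskip

\noindent$\bullet$ \underline{Case $\theta=\eta>\kappa/2$}: Let $K\geq1$ be fixed, and put $T:=KN^{\omega-1}$. Below, $N$ is large in terms of $K$, and the constants in $\ll$ do not depend on $K$. For $|t|\leq T$, let $\mathcal D$ be the closed disc of radius $1/(4N)$ around $w$, and put
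\[ G(t):=|w|^{-\omega},\qquad M(t):=\max_{\mathcal D}|\mathcal E|. \]
Since $T\to0$, \eqref{phi} gives $|\Phi|\asymp G^h$ on $\mathcal D$. We claim that
\begin{equation}\label{deriv}
|\Psi'(w)|\ll\frac{G}{|w|}+\frac{NM}{G^{h-1}}.
\end{equation}

If $M\leq\frac12|\Phi(w)|$, then $|\Psi(w)|\gg G$. Cauchy's estimate gives $\mathcal E'(w)\ll NM$, so \eqref{deriv} follows from $h\Psi^{h-1}\Psi'=\Phi'+\mathcal E'$ and \eqref{phi}. Otherwise $M\gg G^h$, and then $|\Psi|\ll M^{1/h}\ll M/G^{h-1}$ throughout $\mathcal D$. Cauchy's estimate, now applied to $\Psi$, gives \eqref{deriv} again.

By the mean value inequality, $M(t)^2$ is $\ll N^2$ times the area integral of $|\mathcal E|^2$ over the disc of radius $1/(2N)$ around $w$. Integrating in $t$ and using \eqref{pars}, we obtain $\int_{-T}^TM^2\,\mathrm{d}t=o(N^{1+2\eta})$. Also $G^{-1}\ll T^\omega$, and $\int_{\R}|w|^{-2\omega-2}\,\mathrm{d}t\ll N^{1+2\omega}$. Therefore \eqref{deriv} yields
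\begin{equation}\label{upper}
\int_{-T}^T|\Psi'(w)|^2\,\mathrm{d}t\ll N^{1+2\omega}+o\big(N^{3+2\eta}\,T^{2(h-1)\omega}\big)\ll N^{1+2\omega},
\end{equation}
because $3+2\eta-2(h-1)\omega(1-\omega)=1+2\omega$.

On the other hand, the function $\max\{0,1-|t|/T\}$ has a non-negative Fourier transform, and $-\Psi'$ has non-negative coefficients. Keeping only the diagonal terms and using \eqref{many}, we get
\[ \int_{-T}^T\Big(1-\frac{|t|}{T}\Big)|\Psi'(w)|^2\,\mathrm{d}t\geq T\sum_{a\in A}a^2e^{-2a/N}\gg KN^{1+2\omega}. \]
This contradicts \eqref{upper} when $K$ is large.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order of magnitude: Theorem \ref{MT3}}\label{secorder}
By \cite[Lemma 2.1 and Remark 2.2]{taf}, the integral condition in \eqref{reg} implies that, for some $\vartheta>0$ and all large $x$,
\begin{equation}\label{orv}
f(y)\asymp f(x)\quad(x\leq y\leq2x),\qquad f(y)\gg(y/x)^\vartheta f(x)\quad(y\geq x).
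\end{equation}
After changing $f$ on a bounded interval, we may assume \eqref{orv} for all $x\geq1$. In particular, $f\gg1$ and $\sum_{1\leq k\leq x}f(k)/k\asymp f(x)$.

\subsection{Necessity}
Suppose that $A$ satisfies \eqref{goal}. Condition \eqref{crit} is clear for bounded $m$, so let $m\leq n$ be large. By the pigeonhole principle, some $m'\ll m$ has $\gg f(m)^{h-1}/m$ representations as $b_1k_1+\cdots+b_{h-1}k_{h-1}$ with $k_i\in A$. By \eqref{goal} and \eqref{orv}, there is $a\in A$ with $a\asymp n$. Then $m'+b_ha\asymp n$, and so
\[ \frac{f(m)^{h-1}}{m}\ll r_A(m'+b_ha)\ll\frac{f(n)^h}{n}. \]

\subsection{Sufficiency}
We use the same random set as in \cite{taf}: each $x\geq1$ belongs to $\A$ independently, with probability $q(x):=\min\{1,cf(x)/x\}$, where $c$ is a large constant. The strong law of large numbers gives $|\A\cap[1,x]|\asymp f(x)$ almost surely.

\begin{lem}\label{low}
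If $c$ is large enough, then almost surely $r_{\A}(n)\gg f(n)^h/n$ for all large $n$.
\end{lem}
\begin{proof}
For a small fixed $\eps>0$, the equation $b_1k_1+\cdots+b_hk_h=n$ has $\asymp n^{h-1}$ solutions with distinct $k_i\geq\eps n$. Apply Theorem \ref{janson} to the family of their underlying sets. With constants independent of $c$, we have $q(x)\asymp p:=q(n)$ on $[\eps n,n]$, so $\mu\asymp p^hn^{h-1}$.

Given one set in the family and $1\leq j<h$, there are $O(n^{j-1})$ others having exactly $j$ elements outside it. Hence
\[ \Delta\ll\mu(1+p^{h-1}n^{h-2})\ll\mu+\frac{\mu^2}{pn}. \]
Thus $\mu^2/\Delta\gg\min\{\mu,pn\}$. By \eqref{reg}, we can choose $c$ so that $\mu^2/(8\Delta)\geq2\log n$ for large $n$. The Borel--Cantelli lemma completes the proof.
\end{proof}

Fix this $c$. The upper bound comes from the next lemma, which does not assume \eqref{crit}.

\begin{lem}\label{high}
Let $1\leq\ell\leq h$, and let $c_1,\ldots,c_\ell$ be positive integers. Almost surely, for all $n\geq1$, the number of solutions of $c_1k_1+\cdots+c_\ell k_\ell=n$ in $\A$ is
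\[ \ll G_\ell(n):=\log(2n)+\frac{f(n)^\ell}{n}+\max_{1\leq m\leq n}\frac{f(m)^{\ell-1}}{m}, \]
with an implied constant that may depend on $\A$ and the $c_i$.
\end{lem}
\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Let $n$ be large, and write $G:=G_\ell(n)$. Since $G_j(m)\ll G$ for $j<\ell$ and $m\leq n$, each fixed shorter equation with right-hand side at most $n$ almost surely has $O(G)$ solutions. This accounts for the solutions with two equal variables, so assume the variables are distinct.

Put $\delta:=1/(2h)$ and $y:=n^{1-\delta}$. Following Vu \cite{vu}, we separate the variables by size, calling one \emph{large} if it exceeds $y$. Every solution has a large variable. For a fixed equation in $j\geq1$ large variables with right-hand side $m\leq n$, summing first over all variables but the largest gives
\begin{equation}\label{largevar}
\sum q(k_1)\cdots q(k_j)\ll\begin{cases}f(n)^j/y&\text{always},\\ f(n)^j/n&\text{if }m\geq n/2.\end{cases}
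\end{equation}
We also note that, since $f(n)\gg n^{2\delta}$,
\begin{equation}\label{saving}
\frac{f(n)^{\ell-1}}{y}\ll n^{-\delta}\,\frac{f(n)^\ell}{n}.
\end{equation}

\noindent$\bullet$ \underline{All variables large}: Let $Y$ count these solutions. By \eqref{largevar} and \eqref{saving}, we have $\partial_\varnothing\ll f(n)^\ell/n$, and $\partial_V\ll n^{-\delta}f(n)^\ell/n$ for $1\leq|V|<\ell$. For $|V|=\ell$ we have $\partial_V\leq\ell!$.

If $f(n)^\ell/n\geq(\log n)^\ell$, apply Lemma \ref{moment} with $k=\lceil2\log n\rceil$. Otherwise, apply Lemma \ref{sparse} (i) to $Y/\ell!$, with $\alpha=\delta/2$. Either way, $Y\ll G$ with probability $1-O(n^{-2})$.\medskip

\noindent$\bullet$ \underline{Exactly $j$ variables large, $1\leq j<\ell$}: Fix their positions. Let $R(m)$ count the choices of the other variables in $\A\cap[1,y]$ whose weighted sum is $m$. For a positive integer $K$, let $\mathcal G_{n,K}$ be the event that
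\[ |\A\cap[1,y]|\leq Kf(y)\qquad\text{and}\qquad\max_{m\leq n}R(m)\leq KG. \]
By the induction hypothesis, almost surely there is a $K$ for which this holds for all large $n$.

Condition on a value of $\A\cap[1,y]$ satisfying $\mathcal G_{n,K}$. The number of solutions, divided by $j!KG$, is a homogeneous polynomial $Y$ of degree $j$ in the remaining independent indicators, with coefficients in $[0,1]$. The function $R$ has total mass $\ll_Kf(y)^{\ell-j}$ and is supported on $m\ll y$. So \eqref{orv}--\eqref{saving} give
\begin{align*}
\partial_\varnothing&\ll_K\frac{f(y)^{\ell-j}f(n)^j}{nG}\ll\frac{f(y)}{f(n)}\ll n^{-\delta\vartheta},\\
\partial_V&\ll_K\frac{f(n)^{\ell-1}}{yG}\ll n^{-\delta}\qquad(1\leq|V|<j).
\end{align*}
By Lemma \ref{sparse} (ii), $Y\ll1$ with conditional probability $1-O_K(n^{-2})$.\medskip

The lemma follows by applying the Borel--Cantelli lemma in the first case, and for each $K$ in the second.
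\end{proof}

If \eqref{crit} holds, then $G_h(n)\ll f(n)^h/n$. Lemmas \ref{low} and \ref{high} therefore show that $\A$ satisfies \eqref{goal} almost surely, which proves Theorem \ref{MT3}.\hfill$\square$

\end{document}
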